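\documentclass[aps,prr,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Infinite-time bounds on many-body localization in the interpolating Aubry-Andr\'e-Fibonacci model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the memory of the initial state in an XXZ chain whose field, of strength $\lambda$, is deformed from the Aubry-Andr\'e to the Fibonacci form by a parameter $\beta$. Simulations of this model show a many-body localized region that connects the two limits. We prove an upper bound on its order parameter, the time-averaged imbalance, that holds for every initial state, at infinite time, and in the thermodynamic limit. For interaction strength $\Delta$, the bound is $C[|\Delta|^{c/\ln\mu}+(\ln\mu/\beta)^c]$, where $\mu=4+4\lambda$ and $C,c>0$ are absolute constants. Hence every line of constant imbalance retreats to infinite field as $\Delta\to0$ and $\beta\to\infty$. A lower bound at long finite times shows that the crossover between the two limits lies at $\beta$ of order $\ln\lambda$. For interactions of any strength, the normalized memory of the Fibonacci chain vanishes at least as a power of the filling. The proofs use an operator version of Gordon's repetition argument, which removes a fixed fraction of a density wave at each scale, whatever the field strength.
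\end{abstract}

\maketitle

\section{Introduction}

An inhomogeneous potential can trap quantum particles, while interactions allow them to exchange energy and escape. If trapping prevails, the system is many-body localized (MBL) and keeps a permanent record of its initial state~\cite{gornyi,basko,abanin}. The usual measure of this record is the imbalance between even and odd sites after a quench from a density wave. Simulations follow the imbalance for a limited time, so they cannot tell whether an observed plateau is permanent.

Quasiperiodic chains are a demanding test case, because their single-particle states need not be localized. The Aubry-Andr\'e (AA) model has a localization transition~\cite{aubry}, whereas the Fibonacci chain is critical at every nonzero field~\cite{kohmoto,ostlund}. The interpolating Aubry-Andr\'e-Fibonacci (IAAF) model joins the two~\cite{kraus} and passes through a cascade of delocalization transitions on the way~\cite{goblot}. \v{S}trkalj, Doggen, Gornyi, and Zilberberg~\cite{strkalj} simulated its interacting version. They found that the imbalance saturates above a field of a few hopping amplitudes along the entire interpolation.

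Here we address two questions that such simulations leave open. (i) How large can the imbalance be at infinite time in an arbitrarily long chain? (ii) Does the field needed to sustain a given imbalance stay bounded on approaching the Fibonacci limit? We answer the first with a rigorous upper bound. The bound shows that the answer to the second is negative when the interaction also becomes weak, and it gives a rate of divergence. We do not decide whether the plateau is exactly zero at a fixed nonzero interaction.

Section~\ref{sec:model} defines the model and reviews earlier work. Section~\ref{sec:results} states our results for (i) the Fibonacci limit, (ii) the full interpolation, and (iii) strong interactions away from half filling. We interpret them in Section~\ref{sec:discussion} and conclude in Section~\ref{sec:conclusion}. The Appendices contain the proofs.

\section{Model}\label{sec:model}

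After a Jordan-Wigner transformation, the open XXZ chain of Ref.~\cite{strkalj} reads
\begin{align}
H={}&\sum_{j=1}^{L-1}(c_j^\dagger c_{j+1}+\mathrm{h.c.})
+\lambda\sum_{j=1}^{L}V_j(\beta)(n_j-\tfrac12)+W,\nonumber\\
W={}&\Delta\sum_{j=1}^{L-1}(n_j-\tfrac12)(n_{j+1}-\tfrac12).
\end{align}
Our unit of energy is the hopping amplitude $J/2$, where $J$ is the in-plane exchange. The potential is
\begin{equation}
V_j(\beta)=-\frac{\tanh\beta u_j}{\tanh\beta},\quad
u_j=\cos2\pi\theta_j-\cos\pi b,
\end{equation}
with $\theta_j=bj+\phi/2\pi$ and $b=(\sqrt5-1)/2$. The limit $\beta\to0$ is the AA model. At $\beta=\infty$ we set $V_j=-1$ (an A site) if $\theta_j\in[-b/2,b/2)$ modulo 1, and $V_j=+1$ (a B site) otherwise. We take $\lambda\ge0$ and abbreviate
\begin{equation}
\mu=4+4\lambda .
\end{equation}

\subsection{Noninteracting IAAF model}\label{sec:free}

We need three known facts, all used at $\beta=\infty$. Let $h$ be the single-particle Fibonacci Hamiltonian on the infinite lattice, and let $S\delta_j=\delta_{j+1}$ be the shift. Define the words $w_1=\mathrm B$, $w_2=\mathrm A$, and $w_{k+1}=w_kw_{k-1}$. Their lengths are the Fibonacci numbers $F_k$, with $F_1=F_2=1$.

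\textit{Blocks} -- For every $\phi$, each finite stretch of the potential occurs in some $w_m$; see the review~\cite{deg}. Thus, for any $k\ge2$, it consists of blocks $w_k$ and $w_{k-1}$ and of two end pieces shorter than $F_k$.

\textit{Traces} -- The trace $x_k(E)$ of the transfer matrix across $w_k$ satisfies~\cite{kohmoto}
\begin{equation}\label{eq:trace}
x_{k+1}=x_kx_{k-1}-x_{k-2},
\end{equation}
with $x_0=2$, $x_1=E-\lambda$, and $x_2=E+\lambda$. The spectrum $\Sigma$ of $h$ is independent of $\phi$, and~\cite{suto,bist}
\begin{equation}\label{eq:suto}
|x_k(E)|\le2+2\lambda=\mu/2\qquad(E\in\Sigma,\ k\ge0).
\end{equation}

\textit{Periodic potentials} -- If $h_{\rm per}$ has the periodic potential $\cdots w_kw_k\cdots$ and $q=F_k$, then
\begin{equation}\label{eq:magic}
x_k(h_{\rm per})=S^q+S^{-q}.
\end{equation}
This is the ``magic formula''~\cite{dks}. Both sides multiply a Bloch wave of quasimomentum $\kappa$ by $2\cos q\kappa$.

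\subsection{State of the art of MBL in the Aubry-Andr\'e and Fibonacci models}

The evidence on the interacting Fibonacci chain is numerical and conflicting. Exact diagonalization indicates an MBL transition~\cite{mace,chiaracane}, while boundary-driven simulations find diffusion at weak interaction~\cite{varma}. Reference~\cite{strkalj} used 50 sites and times of about $200/J$. At $\Delta=0.3J$, its critical field rises from about $4$ in the AA limit to about $4.75$ in the Fibonacci limit. At $\Delta=0.1J$, it finds no transition in the Fibonacci chain up to $\lambda=10$.

Recent work has not settled the matter. Tu, Li, and Das Sarma~\cite{tu} solved a different chain with hierarchical mirror symmetry. They argue by analogy that the Fibonacci chain at strong field is localized apart from rare states. In the AA chain, long-range resonances~\cite{padhan} and slow particle transport~\cite{sharifan} have been reported inside the presumed MBL region.

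Rigorous results on interacting chains establish slow dynamics in other settings. They include long lifetimes in random~\cite{dhmp} and cosine~\cite{sun} fields, and MBL in random fields under an assumption on level statistics~\cite{dhh}. For the noninteracting Fibonacci chain, a power-law decay of the time-averaged return probability follows from Ref.~\cite{dkl}, and anomalous light cones are known~\cite{dlly}. These results do not control the imbalance, since a density wave can persist while every particle spreads. We know of no earlier bound on the infinite-time imbalance of the interacting IAAF model that is uniform in $L$.

\section{Results}\label{sec:results}

We normalize the imbalance so that it equals 1 in the N\'eel state with the even sites occupied:
\begin{equation}
\I(\tau)=\frac2L\sum_{j=1}^L(-1)^j\langle n_j(\tau)-\tfrac12\rangle .
\end{equation}
Its average over an arbitrary time window is
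\begin{equation}
\bar\I=\frac1T\int_{\tau_0}^{\tau_0+T}\I(\tau)\,d\tau ,
\end{equation}
where $T=\infty$ is allowed. The interaction and the averaging time enter our bounds only through
\begin{equation}
\eta=|\Delta|+1/T .
\end{equation}
Below, $C$ and $c$ are absolute constants. The proofs give $C=7$ and $c=1/3300$, which we have not optimized.

\subsection{Fibonacci model}

As in the proof of the mean ergodic theorem, we split the observable into a small remainder and a time derivative. Let $U_\kappa=\mathrm{diag}(e^{i\kappa j})$, so that $U_\pi$ is the one-body matrix of the imbalance. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

\textit{Lemma 1} -- Let $k=2+9n$ with $n\ge0$, and let the Fibonacci potential spell $w_k$ or $w_{k-1}$ on an interval $\Lambda$. There are matrices $X_\Lambda$ and $K_\Lambda$ supported in $\Lambda$, with $K_\Lambda$ vanishing in the rows and columns of the two end sites, such that
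\begin{gather}
U_\kappa|_\Lambda=X_\Lambda+i[h,K_\Lambda],\label{eq:split}\\
\|X_\Lambda\|_2^2\le\epsilon_n(\kappa)|\Lambda|,\qquad
\|K_\Lambda\|_2^2\le\mu^{2k}|\Lambda|,\label{eq:norms}
\end{gather}
where
\begin{equation}\label{eq:eps}
\epsilon_n(\kappa)=\prod_{m=0}^{n-1}\Big[1-\frac{1}{89}\sin^2\frac{\kappa F_{5+9m}}{2}\Big].
\end{equation}

The proof is in Appendix~\ref{app:block}. The numbers $F_{5+9m}$ are odd, so $\epsilon_n(\pi)=(88/89)^n$ for every $\lambda$. Interactions spoil Eq.~\eqref{eq:split} only by a term of relative size $|\Delta|\mu^k$. Balancing the two gives, for $\beta=\infty$ and any initial state,
\begin{equation}\label{eq:fib}
|\bar\I|\le C\big[\eta^{c/\ln\mu}+L^{-c}\big].
\end{equation}
This is a special case of Theorem~1 below.

At $\Delta=0$, Eq.~\eqref{eq:fib} proves that the averaged N\'eel imbalance decays at least as a power law at every field strength. With an absolute prefactor, the order $1/\ln\mu$ of the exponent is optimal (Appendix~\ref{app:lower}). At $T=\infty$, the same equation shows that any plateau created by weak interactions is at most a power of $|\Delta|$.

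\subsection{Interacting IAAF model}

Our main result covers the whole interpolation.

\textit{Theorem 1} -- For all $\lambda\ge0$, $\beta\in(0,\infty]$, $\phi$, $\Delta$, $L$, $\tau_0$, and $T$, and for every initial state,
\begin{equation}\label{eq:main}
|\bar\I|\le C\Big[\eta^{c/\ln\mu}+\Big(\frac{\ln\mu}{\beta}\Big)^{c}+L^{-c}\Big].
\end{equation}

The proof is in Appendices~\ref{app:many} and~\ref{app:scales}. The bound is uniform, so the limits $T\to\infty$ and $L\to\infty$ may be taken in either order.

\textit{Lines of constant imbalance} -- Suppose that $|\bar\I|\ge\delta$ survives these limits, where $0<\delta\le1$. One of the first two terms in Eq.~\eqref{eq:main} must then be at least $\delta/2C$. It follows that
\begin{equation}\label{eq:boundary}
4+4\lambda\ \ge\ \min\big\{|\Delta|^{-c_\delta},\ e^{c_\delta\beta}\big\},
\end{equation}
where $c_\delta=\min\{c/\ln(2C/\delta),\,(\delta/2C)^{1/c}\}$. The required field thus grows exponentially with $\beta$ until it reaches a power of $1/|\Delta|$.

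\textit{Location of the crossover} -- The ratio $\beta/\ln\mu$ in Eq.~\eqref{eq:main} is the correct scaling variable. In Appendix~\ref{app:lower} we prove the following converse. For each integer $s\ge1$ there is a constant $C_s$ such that the N\'eel state obeys
\begin{equation}\label{eq:lower}
\I(\tau)\ge1-C_s\big(\lambda^{-1/4}+L^{-1}\big)
\end{equation}
whenever $\lambda\ge1$, $\beta\le\frac1{12}\ln\lambda$, $|\Delta|\le\lambda^{-s}$, and $0\le\tau\le\lambda^s$.

Set $\tau_0=0$, $T=1/|\Delta|=\lambda^s$, and $\beta=\nu\ln\lambda$, and let $L,\lambda\to\infty$. Then $\bar\I\to1$ for $\nu\le1/12$, whereas
\begin{equation}
\limsup|\bar\I|\le C(e^{-cs}+\nu^{-c}).
\end{equation}
For large $s$, the memory therefore passes from perfect to negligible at $\beta$ of order $\ln\lambda$.

\textit{Comparison with the free chain} -- A further bound needs no information on the potential. Let $\I_0(\tau)$ be the N\'eel imbalance of the same chain at $\Delta=0$. For every $\beta\in[0,\infty]$, every initial state, and $\eta>0$,
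\begin{equation}\label{eq:compare}
|\bar\I|\le3\Big[\eta\int_0^\infty e^{-\eta\tau}\,\I_0(\tau)\,d\tau\Big]^{1/2}.
\end{equation}
The permanent imbalance is thus limited by what the free chain retains at times of order $1/|\Delta|$. This holds inside the cascade of Ref.~\cite{goblot} as well. The proof is in Appendix~\ref{app:many}.

\subsection{Strong interactions away from half filling}

Reference~\cite{strkalj} asks whether localization is homogeneous across the spectrum and across fillings. Let $\langle\cdot\rangle_\rho$ be the state in which the sites are occupied independently with probability $\rho\in(0,1)$. Put $\|O\|_\rho^2=\langle O^\dagger O\rangle_\rho$ and $m_j=n_j-\rho$. With a bar denoting the time average of a Heisenberg operator, define
\begin{equation}
M(\kappa)=\frac{\|\sum_je^{i\kappa j}\,\bar m_j\|_\rho^2}{L\rho(1-\rho)},\quad
M_{\rm loc}=\frac{\sum_j\|\bar m_j\|_\rho^2}{L\rho(1-\rho)}.
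\end{equation}
Both tend to 1 as $T\to0$. At $T=\infty$, $M(\pi)$ is the surviving fraction of a weak staggered density wave. Likewise, $M_{\rm loc}$ is the infinite-time overlap of the density profile with the initial one, averaged over random product states.

\textit{Theorem 2} -- For all parameters, $M(\pi)$ and $M_{\rm loc}$ are bounded by the right-hand side of Eq.~\eqref{eq:main} with $\eta$ replaced by
\begin{equation}
\eta_\rho=|\Delta|\sqrt{\rho(1-\rho)}+1/T .
\end{equation}

The interaction need not be weak here. In the Fibonacci chain at any $\lambda$ and $\Delta$, including the Heisenberg point, the infinite-time memory in the thermodynamic limit satisfies
\begin{equation}
M_{\rm loc}\le C\big[\Delta^2\rho(1-\rho)\big]^{c/(2\ln\mu)}.
\end{equation}
If memory survives at half filling, it therefore cannot be uniform in the filling.

By Mazur's inequality~\cite{mazur}, Theorem~2 also constrains local integrals of motion. Assign to each site $j$ any conserved operator with $\|\cdot\|_\rho=1$. Its squared overlap with $m_j/\|m_j\|_\rho$, averaged over $j$, is at most $M_{\rm loc}$.

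\section{Discussion}\label{sec:discussion}

The Fibonacci potential contains, at every scale, a word that is repeated more than three times in a row. Gordon's classical argument~\cite{gordon} uses repetitions to exclude decaying solutions at a single energy, and we apply the same idea to observables. On a repeated stretch of period $q$, Eq.~\eqref{eq:magic} expresses $S^q+S^{-q}$ as a function of the Hamiltonian. For odd $q$, this translation reverses the staggered pattern. A fixed fraction of the pattern is then a time derivative. The field determines how long this fraction takes to dephase, but not its size.

A step of finite steepness changes the potential appreciably on a fraction of order $1/\beta$ of the sites. Between these sites the corrections are exponentially small, which leads to the variable $\beta/\ln\mu$. The interaction enters through one commutator, and no expansion in $\Delta\tau$ is made. This is why the bound holds at infinite time.

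Reference~\cite{strkalj} observed that weakening the interaction raises the critical field at large $\beta$. Equation~\eqref{eq:boundary} proves that, for each fixed plateau height, the required field grows without limit. Mean-field arguments suggest that even a small perturbation can localize the Fibonacci chain~\cite{mace}. Equation~\eqref{eq:fib} shows that, if weak interactions do so, the order parameter must rise continuously from zero.

Our bounds allow a small nonzero plateau at fixed $\Delta\ne0$, so they neither prove nor exclude an MBL phase there. The constants in Theorems~1 and~2 are too weak to test the numerical values of Ref.~\cite{strkalj}. The lower bound~\eqref{eq:lower} concerns finite times only.

\section{Conclusion}\label{sec:conclusion}

We have obtained three results for the interacting IAAF model. First, the infinite-time imbalance of every initial state obeys a bound that is uniform in the system size and vanishes as $\Delta\to0$ and $\beta\to\infty$. Second, lines of constant imbalance diverge in this limit, and at weak interaction the long-time crossover from AA to Fibonacci behavior lies at $\beta$ of order $\ln\lambda$. Third, at any interaction strength the normalized memory of the Fibonacci chain vanishes in the dilute limit.

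The main open problem is whether the plateau vanishes exactly at fixed interaction and filling. A more accessible one is the true decay exponent of the free imbalance, which would sharpen the interacting bound through Eq.~\eqref{eq:compare}.

\appendix

\section{Decomposition on a Fibonacci block}\label{app:block}

\textit{Divided differences} -- Define the polynomials
\begin{equation}
y_k(E,E')=\frac{x_k(E)-x_k(E')}{E-E'} .
\end{equation}
Then $y_0=0$ and $y_1=y_2=1$. Equation~\eqref{eq:trace} gives
\begin{equation}
y_{k+1}=x_{k-1}(E)\,y_k+x_k(E')\,y_{k-1}-y_{k-2}.
\end{equation}
Since $\mu\ge4$, Eq.~\eqref{eq:suto} and induction yield $|y_k|\le\mu^k$ on $\Sigma\times\Sigma$.

Write $x_k(E)=\sum_md_mE^m$. For a finitely supported matrix $Z$, set
\begin{equation}\label{eq:ztilde}
Z^{(k)}=\sum_{m\ge1}d_m\sum_{a=0}^{m-1}h^aZh^{m-1-a}.
\end{equation}
Left and right multiplication by $h$ are commuting self-adjoint operators on the Hilbert-Schmidt class, with spectra in $\Sigma$. The map $Z\mapsto Z^{(k)}$ is the polynomial $y_k$ of these two operators. Hence
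\begin{equation}\label{eq:lip}
[h,Z^{(k)}]=[x_k(h),Z],\qquad\|Z^{(k)}\|_2\le\mu^k\|Z\|_2 .
\end{equation}

\textit{Induction} -- We prove Lemma~1 together with a covariance property. If $\Lambda$ and $\Lambda+r$ carry the same word, then
\begin{equation}\label{eq:cov}
X_{\Lambda+r}=e^{i\kappa r}S^rX_\Lambda S^{-r}.
\end{equation}
For $n=0$ the blocks are single sites, and we take $X_\Lambda=U_\kappa|_\Lambda$ and $K_\Lambda=0$.

Assume the claim for $k=2+9n$, and let $\Lambda$ carry $w_{k+9}$ or $w_{k+8}$. Expand this word into long blocks $\mathsf l=w_k$ and short blocks $\mathsf s=w_{k-1}$. Let $X'$ and $K'$ be the direct sums of the matrices of these blocks. They satisfy Eq.~\eqref{eq:split} on $\Lambda$.

Put $\mathsf p=w_{k+3}=\mathsf{lslls}$ and $q=F_{k+3}$. The word on $\Lambda$ begins with
\begin{align}
w_{k+7}&=\mathsf p\;\mathsf{lsl}\;\mathsf p\;\mathsf p\;\mathsf{lsl}\;\mathsf p\;\mathsf{lsl}\;\mathsf p\nonumber\\
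&=\mathsf p\;\mathsf{lsl}\;(\mathsf{p\,p\,p\,l})\;\mathsf{ls}\;\mathsf{lsl}\;\mathsf p,
\end{align}
where we used $\mathsf{lsl}\,\mathsf p=\mathsf p\,\mathsf{lls}$. The stretch in parentheses has period $q$. It contains four long blocks $\Lambda_0,\dots,\Lambda_3$, where $\Lambda_a=\Lambda_0+aq$ and $\Lambda_0$ starts the stretch.

Let $D=x_{k+3}(h)$, a polynomial in $h$ of degree $q$. The vector $D\delta_j$ depends only on the potential within distance $q-1$ of $j$. For $j\in\Lambda_1\cup\Lambda_2$, all these sites lie in the stretch. Equation~\eqref{eq:magic} therefore gives
\begin{equation}
D\delta_j=\delta_{j+q}+\delta_{j-q},\qquad j\in\Lambda_1\cup\Lambda_2 .
\end{equation}
Take $Y=X_{\Lambda_1}$ and $Z=S^qY$. The rows of $Z$ lie in $\Lambda_2$ and its columns in $\Lambda_1$. Since $D$ is symmetric,
\begin{equation}\label{eq:four}
[D,Z]=Y-S^qYS^{-q}+S^{2q}Y-S^qYS^q .
\end{equation}
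These four terms occupy the distinct matrix blocks $(\Lambda_1,\Lambda_1)$, $(\Lambda_2,\Lambda_2)$, $(\Lambda_3,\Lambda_1)$, and $(\Lambda_2,\Lambda_0)$. Each has norm $\|Y\|_2$.

Let $\omega=e^{i\kappa q}$ and $\alpha=(1-\omega)/4$, and define
\begin{equation}
X_\Lambda=X'-\alpha[D,Z],\qquad K_\Lambda=K'-i\alpha Z^{(k+3)}.
\end{equation}
Equation~\eqref{eq:split} holds by Eq.~\eqref{eq:lip}. The rows and columns of $Z^{(k+3)}$ lie within distance $q-1$ of $\Lambda_1\cup\Lambda_2$, hence strictly inside the stretch. This gives the required supports. The construction uses only the word on $\Lambda$ and is linear in $Y$, so Eq.~\eqref{eq:cov} persists.

\textit{Norms} -- By Eq.~\eqref{eq:cov}, the four blocks of $X'$ listed above equal $Y$, $\omega S^qYS^{-q}$, $0$, and $0$. Their total squared norm in $X_\Lambda$ is $\|Y\|_2^2$ times
\begin{equation}
|1-\alpha|^2+|\omega+\alpha|^2+2|\alpha|^2=2-\sin^2(\kappa q/2).
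\end{equation}
All other blocks are unchanged. The induction hypothesis then gives
\begin{equation}
\|X_\Lambda\|_2^2\le\epsilon_n(\kappa)\big[|\Lambda|-F_k\sin^2(\kappa q/2)\big].
\end{equation}
Because $|\Lambda|\le55F_k+34F_{k-1}\le89F_k$ and $q=F_{5+9n}$, this is at most $\epsilon_{n+1}(\kappa)|\Lambda|$. Finally, $|\alpha|\le1/2$ and $\|Y\|_2^2\le|\Lambda|$ imply
\begin{equation}
\|K_\Lambda\|_2\le\big(\mu^k+\tfrac12\mu^{k+3}\big)|\Lambda|^{1/2}\le\mu^{k+9}|\Lambda|^{1/2}.
\end{equation}
This proves Lemma~1.

\section{Many-body estimates}\label{app:many}

For an $L\times L$ matrix $Y$, define
\begin{equation}
Q_\rho(Y)=\sum_{i,j}Y_{ij}(c_i^\dagger c_j-\rho\,\delta_{ij}),\qquad Q=Q_{1/2}.
\end{equation}
This map preserves commutators. Write $H=Q(h_0)+Q(g)+W$, where $h_0$ is Hermitian and $g$ is real and diagonal.

\textit{Lemma 2} -- Suppose that $U_\kappa=X+i[h_0,K]$, and that $|g_j|\le g_*$ whenever row or column $j$ of $K$ is nonzero. Put $\xi=\|X\|_2/\sqrt L$ and $\zeta=\|K\|_2/\sqrt L$.

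(a) If $\kappa=\pi$, then for every initial state
\begin{equation}
|\bar\I|\le\xi+2(\eta+g_*)\zeta .
\end{equation}

(b) If $K$ vanishes in rows and columns $1$ and $L$, then
\begin{equation}
M(\kappa)^{1/2}\le\xi+2(\eta_\rho+g_*)\zeta .
\end{equation}

Both parts start from the exact identity
\begin{align}
Q_\rho(U_\kappa)={}&Q_\rho(X)+i[H,Q_\rho(K)]\nonumber\\
&-i[W+Q(g),Q_\rho(K)].\label{eq:identity}
\end{align}
The second term on the right is a time derivative. In any norm that the dynamics preserves, its time average is at most $2\|Q_\rho(K)\|/T$.

\textit{Proof of (a)} -- We use the operator norm and $\rho=1/2$. Taking Hermitian parts, we may assume that $X$ and $K$ are Hermitian. For Hermitian $Y$, diagonalization gives
\begin{equation}\label{eq:Qnorm}
\|Q(Y)\|=\tfrac12\mathrm{Tr}|Y|\le\tfrac12\sqrt L\,\|Y\|_2 .
\end{equation}
Let $P_j$ project onto $\delta_j$. The matrix $i[P_j,K]$ has rank at most two, with eigenvalues $\pm r_j$, where
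\begin{equation}
r_j=\|(1-P_j)K\delta_j\| .
\end{equation}
Thus $\|[n_j,Q(K)]\|=r_j$. Since $\|n_j-\frac12\|=\frac12$, the Leibniz rule gives
\begin{equation}\label{eq:Wnorm}
\|[W+Q(g),Q(K)]\|\le(|\Delta|+g_*)\sum_jr_j .
\end{equation}
By the Cauchy-Schwarz inequality, $\sum_jr_j\le L\zeta$. Multiplying Eq.~\eqref{eq:identity} by $2/L$ and averaging over time proves (a).

\textit{Proof of (b)} -- The dynamics conserves particle number and therefore preserves $\|\cdot\|_\rho$. With $v=\rho(1-\rho)$, we have $\|Q_\rho(Y)\|_\rho^2=v\|Y\|_2^2$. As $[g,K]_{ij}=(g_i-g_j)K_{ij}$,
\begin{equation}
\|[Q(g),Q_\rho(K)]\|_\rho\le2g_*\sqrt v\,\|K\|_2 .
\end{equation}
The operator $W$ differs from $\Delta\sum_lm_lm_{l+1}$ by a linear combination of the identity, the particle number, $n_1$, and $n_L$. All of these commute with $Q_\rho(K)$. For $i\ne j$,
\begin{equation}
\Big[\sum_lm_lm_{l+1},c_i^\dagger c_j\Big]=c_i^\dagger c_j\,G_{ij}.
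\end{equation}
Here $G_{ij}$ is a signed sum of at most four distinct $m_l$ with $l\ne i,j$. Each such commutator has squared norm at most $4v^2$. Different ordered pairs $(i,j)$ send a given configuration to different configurations, so the commutators are orthogonal. Therefore
\begin{equation}
\|[W,Q_\rho(K)]\|_\rho\le2|\Delta|\,v\,\|K\|_2 .
\end{equation}
Averaging Eq.~\eqref{eq:identity} and dividing by $\sqrt{vL}$ proves (b).

\textit{Proof of Eq.~\eqref{eq:compare}} -- Let $h_0$ be the full one-body Hamiltonian, so that $g=0$. Define
\begin{equation}
X=\eta\int_0^\infty e^{-\eta\tau}e^{ih_0\tau}U_\pi e^{-ih_0\tau}\,d\tau .
\end{equation}
Integration by parts gives $U_\pi=X+i[h_0,K]$ with $K=-X/\eta$. In the eigenbasis of $h_0$,
\begin{equation}
\|X\|_2^2=\sum_{a,a'}\frac{\eta^2\,|(U_\pi)_{aa'}|^2}{\eta^2+(E_a-E_{a'})^2}=\mathrm{Tr}(XU_\pi).
\end{equation}
The N\'eel state has one-body density matrix $(1+U_\pi)/2$, so
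\begin{equation}
\I_0(\tau)=L^{-1}\mathrm{Tr}\big(e^{ih_0\tau}U_\pi e^{-ih_0\tau}U_\pi\big).
\end{equation}
Hence $\xi^2$ is the expression in brackets in Eq.~\eqref{eq:compare}, and $\zeta=\xi/\eta$. Lemma~2(a) gives $|\bar\I|\le3\xi$.

\section{Proof of Theorems 1 and 2}\label{app:scales}

For Theorem~2, replace $\eta$ by $\eta_\rho$ throughout. Define
\begin{equation}
N=\min\Big\{\frac{\ln(1/\eta)}{\ln\mu},\ \ln\frac{\beta}{\ln\mu},\ \ln L\Big\}.
\end{equation}
It suffices to bound $|\bar\I|$, $M(\pi)$, and $M_{\rm loc}$ by $7e^{-cN}$ with $c=1/3300$. All three are at most 1, so we may assume $N\ge4$.

Take the largest $k=2+9n$ with $k\le N/2$. Then $n>N/18-11/9$ and $F_k\le e^{N/4}$. Set
\begin{equation}
d=\frac{N\ln\mu}{2\beta}\le\frac N2e^{-N}<\frac14 .
\end{equation}
Let $h_0$ be the restriction of $h$ to the chain, and let $g_j=\lambda[V_j(\beta)-V_j(\infty)]$.

\textit{Sites on the step} -- Call $j$ a step site if $|u_j|<d$. Since $\beta\ge1$, every other site satisfies
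\begin{equation}
|g_j|\le\lambda\frac{1-\tanh\beta d}{\tanh1}\le3\lambda\mu^{-N}\le\mu^{1-N}=:g_* .
\end{equation}
At $\beta=\infty$ there are no step sites and $g=0$.

The condition $|u_j|<d$ confines $\theta_j$ to two arcs. On them $|\sin2\pi\theta|>0.79$, so each has length at most $d/2$. Writing $\|x\|_{\mathbb T}$ for the distance to the nearest integer, the golden mean obeys
\begin{equation}\label{eq:dioph}
\|mb\|_{\mathbb T}\ge\frac1{3|m|}\qquad(m\ne0).
\end{equation}
Visits to the same arc are thus at least $2/(3d)$ sites apart. There are at most $2+3dL$ step sites.

\textit{Assembling the blocks} -- Cut the chain into blocks $w_k$ and $w_{k-1}$ as in Section~\ref{sec:free}. Discard the two end pieces and every block that contains a step site. The discarded fraction of sites is
\begin{equation}
f\le F_k(4/L+3d)\le4e^{-N/2}.
\end{equation}
Use Lemma~1 on the retained blocks, and set $X=U_\kappa$ and $K=0$ on the discarded sites. Each $K_\Lambda$ vanishes at the ends of its block, so $[h,K_\Lambda]=[h_0,K_\Lambda]$. The hypotheses of Lemma~2 hold, with
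\begin{equation}
\xi^2\le\epsilon_n(\kappa)+4e^{-N/2},\qquad\zeta\le\mu^{N/2}.
\end{equation}
Since $\eta\le\mu^{-N}$ and $\mu\ge4$,
\begin{equation}
2(\eta+g_*)\zeta\le10e^{-N/2}.
\end{equation}

\textit{Imbalance} -- We have $\epsilon_n(\pi)^{1/2}\le e^{-n/178}\le1.01e^{-cN}$. Lemma~2(a) gives
\begin{equation}
|\bar\I|\le1.01e^{-cN}+2e^{-N/4}+10e^{-N/2}\le7e^{-cN},
\end{equation}
which proves Theorem~1.

\textit{Memory at filling $\rho$} -- Lemma~2(b) gives
\begin{equation}\label{eq:Mk}
M(\kappa)\le2\epsilon_n(\kappa)+8e^{-N/2}+200e^{-N}.
\end{equation}
At $\kappa=\pi$ this is at most $7e^{-cN}$. By Parseval's identity, $M_{\rm loc}$ is the average of $M(\kappa)$ over $[0,2\pi]$. The factors in Eq.~\eqref{eq:eps} equal $[177+\cos(\kappa F_{5+9m})]/178$. Each frequency exceeds the sum of the preceding ones, so only the product of the constant terms survives the average. The average of $\epsilon_n$ is therefore $(177/178)^n\le1.01e^{-cN}$. Equation~\eqref{eq:Mk} then yields $M_{\rm loc}\le7e^{-cN}$, which proves Theorem~2.

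\section{Lower bounds at strong field}\label{app:lower}

We prove Eq.~\eqref{eq:lower}. By enlarging $C_s$ we may assume that $\lambda$ is large. Constants in $O(\cdot)$ may depend on $s$.

Let $r=2s+1$. Call a site $j$ regular if it is farther than $r$ from both ends and
\begin{equation}
\|2\theta_j+mb\|_{\mathbb T}\ge\lambda^{-1/4}\qquad(0<|m|\le r).
\end{equation}
By Eq.~\eqref{eq:dioph}, two sites that violate this condition for the same $m$ are at least $\lambda^{1/4}/12$ apart. The fraction of irregular sites is thus $O(\lambda^{-1/4}+L^{-1})$.

For $|u|\le3/2$, the derivative of $\tanh\beta u/\tanh\beta$ is at least $e^{-3\beta}\ge\lambda^{-1/4}$. Moreover,
\begin{equation}
|u_{j+m}-u_j|=2|\sin\pi mb|\,|\sin\pi(2\theta_j+mb)| .
\end{equation}
Using $|\sin\pi x|\ge2\|x\|_{\mathbb T}$, we find that a regular site is detuned from all others within distance $r$ by at least
\begin{equation}
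G=\frac{8}{3r}\lambda^{1/2}.
\end{equation}

Restrict the full one-body Hamiltonian $h_0$ to $[j-r,j+r]$. It has an eigenvalue $E$ within distance 2 of $\lambda V_j$, with a normalized eigenvector $\psi$ that we extend by zero. For $i\ne j$, the eigenvalue equation gives
\begin{equation}
|\psi_i|\le\frac{|\psi_{i-1}|+|\psi_{i+1}|}{G-2}.
\end{equation}
Iterating yields $|\psi_i|\le(4/G)^{|i-j|}$. The projector $\Pi$ onto $\psi$ consequently satisfies
\begin{gather}
\mathrm{Tr}|\Pi-P_j|=O(G^{-1}),\quad\mathrm{Tr}\big|[h_0,\Pi]\big|=O(G^{-r}),\nonumber\\
\sum_i\|(1-P_i)\Pi\delta_i\|=O(G^{-1}).
\end{gather}
Equations~\eqref{eq:Qnorm} and~\eqref{eq:Wnorm} give $\|[H,Q(\Pi)]\|=O(G^{-r}+|\Delta|/G)$. Hence
\begin{equation}\label{eq:frozen}
\|n_j(\tau)-n_j\|=O\big(G^{-1}+\tau G^{-r}+\tau|\Delta|/G\big).
\end{equation}
For $\tau\le\lambda^s$ and $|\Delta|\le\lambda^{-s}$, this is $O(\lambda^{-1/2})$. Summing over the regular sites, and bounding the others trivially, proves Eq.~\eqref{eq:lower}.

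At $\beta=\infty$, Eq.~\eqref{eq:frozen} applies with $r=1$ and $G=2\lambda$ to every bulk site outside a pair of adjacent A sites. These pairs cover a fraction $2b^3+O(1/L)$ of the chain. For $\Delta=0$ and $\tau\le\lambda^{1/2}$, the N\'eel state therefore has
\begin{equation}
\I(\tau)\ge1-4b^3-O(\lambda^{-1/2}+L^{-1}),
\end{equation}
and $1-4b^3>0.05$. Taking $T=\lambda^{1/2}$ shows that any bound $|\bar\I|\le CT^{-a(\lambda)}$ in the thermodynamic limit, with $C$ independent of $\lambda$, must have $a(\lambda)=O(1/\ln\lambda)$.

\begin{thebibliography}{99}
\bibitem{gornyi} I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. \textbf{95}, 206603 (2005).
\bibitem{basko} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{abanin} D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. \textbf{91}, 021001 (2019).
\bibitem{aubry} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
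\bibitem{kohmoto} M. Kohmoto, L. P. Kadanoff, and C. Tang, Phys. Rev. Lett. \textbf{50}, 1870 (1983).
\bibitem{ostlund} S. Ostlund \textit{et al.}, Phys. Rev. Lett. \textbf{50}, 1873 (1983).
\bibitem{kraus} Y. E. Kraus and O. Zilberberg, Phys. Rev. Lett. \textbf{109}, 116404 (2012).
\bibitem{goblot} V. Goblot \textit{et al.}, Nat. Phys. \textbf{16}, 832 (2020).
\bibitem{strkalj} A. \v{S}trkalj, E. V. H. Doggen, I. V. Gornyi, and O. Zilberberg, arXiv:2106.13841.
\bibitem{deg} D. Damanik, M. Embree, and A. Gorodetski, arXiv:1210.5753.
\bibitem{suto} A. S\"ut\H{o}, Commun. Math. Phys. \textbf{111}, 409 (1987).
\bibitem{bist} J. Bellissard, B. Iochum, E. Scoppola, and D. Testard, Commun. Math. Phys. \textbf{125}, 527 (1989).
\bibitem{dks} D. Damanik, R. Killip, and B. Simon, Ann. Math. \textbf{171}, 1931 (2010).
\bibitem{mace} N. Mac\'e, N. Laflorencie, and F. Alet, SciPost Phys. \textbf{6}, 050 (2019).
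\bibitem{chiaracane} C. Chiaracane, F. Pietracaprina, A. Purkayastha, and J. Goold, arXiv:2101.01111.
\bibitem{varma} V. K. Varma and M. \v{Z}nidari\v{c}, arXiv:1905.03128.
\bibitem{tu} Y.-T. Tu, Z.-J. Li, and S. Das Sarma, arXiv:2608.00157.
\bibitem{padhan} A. Padhan, J. Colbois, F. Alet, and N. Laflorencie, arXiv:2510.24704.
\bibitem{sharifan} S. Sharifan, M. Kiefer-Emmanouilidis, and J. Sirker, arXiv:2610.25557.
\bibitem{dhmp} W. De Roeck, F. Huveneers, B. Meeus, and O. A. Pro\'sniak, arXiv:2308.08462.
\bibitem{sun} Y. Sun, arXiv:2611.34827.
\bibitem{dhh} W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
\bibitem{dkl} D. Damanik, R. Killip, and D. Lenz, Commun. Math. Phys. \textbf{212}, 191 (2000).
\bibitem{dlly} D. Damanik, M. Lemm, M. Lukic, and W. Yessen, Phys. Rev. Lett. \textbf{113}, 127202 (2014).
\bibitem{mazur} P. Mazur, Physica \textbf{43}, 533 (1969).
\bibitem{gordon} A. Ya. Gordon, Usp. Mat. Nauk \textbf{31}(4), 257 (1976).
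\end{thebibliography}

\end{document}
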